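\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\re}{\operatorname{re}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Selberg Integral Formula over Local Fields]{A Short Proof of the Selberg Integral Formula over Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}\label{section1}

In 1944 Selberg \cite{Sel} extended Euler's beta integral to $n$ variables:
\begin{multline}\label{selberg}
\int_{[0,1]^n}\prod_{i=1}^n t_i^{a-1}(1-t_i)^{b-1}\prod_{i<j}|t_i-t_j|^{2c}\,dt_1\cdots dt_n\\
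=n!\prod_{j=0}^{n-1}\frac{\Gamma(a+jc)\Gamma(b+jc)\Gamma((j+1)c)}{\Gamma(a+b+(n+j-1)c)\Gamma(c)},
\end{multline}
for instance when $a,b,c$ have positive real parts. The history of this formula is surveyed in \cite{FW}. Its finite field analog was conjectured by Evans \cite{E1} and proved by Anderson \cite{An} and Evans \cite{E2}. The complex analog is due to Dotsenko and Fateev \cite{DF} and Aomoto \cite{Ao}, and was generalized by Neretin \cite{Ne}. Fu and Zhu \cite{FZ} found the version for all local fields of characteristic zero and all quasi-characters. In this paper we give a shorter proof of their theorem, starting only from Tate's local functional equation. The statement requires some notation.

Let $F$ be a local field, of any characteristic, with normalized absolute value $|\cdot|$ and a non-trivial additive character $\psi$. We give each finite separable extension $E$ of $F$ the absolute value $|y|_E=|\N_{E/F}y|$ and the Haar measure for which
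\[
\wh\phi(y)=\int_E\phi(z)\,\psi(\Tr_{E/F}(yz))\,dz
\]
is an isometry. For a quasi-character $c$ of $E^*$, define $\re c$ by requiring $c(y)$ to have modulus $|y|_E^{\re c}$, and put
\[
\wt c(y)=c(y)\,|y|_E^{-1}.
\]
Tate's functional equation (\cite[\S2.4]{T}; see \cite[\S7.1]{RV} for arbitrary characteristic) says that if $0<\re c<1$, there is a number $\Gamma_E(c)\in\C^*$ such that
\begin{equation}\label{tate}
\int_E\wh\phi(y)\,\wt c(y)\,dy=\Gamma_E(c)\int_E\phi(z)\,c(z)^{-1}dz
\end{equation}
for every Schwartz function $\phi$ on $E$. Both integrals converge absolutely. In Tate's notation $\Gamma_E(c)=c(-1)\rho(c)$, so this is the gamma function of \cite{GGPS} and \cite{FZ}. From now on $\Gamma$ means $\Gamma_F$.

We write $M_n$ for the set of monic polynomials of degree $n$ in $F[x]$, with the product measure $df$ in the $n$ lower coefficients. Thus $M_0=\{1\}$ has mass one. The discriminant of $f\in M_n$ is $\Delta(f)=\prod_{i<j}(\xi_i-\xi_j)^2$, where the $\xi_i$ are the roots of $f$. For almost all $f$ it is non-zero. In that case $F[x]/(f)$ is a product of separable extensions $E_1,\dots,E_k$ of $F$, and for a quasi-character $\gamma$ of $F^*$ we put
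\[
\Gamma_f(\gamma)=\prod_{i=1}^k\Gamma_{E_i}(\gamma\circ\N_{E_i/F}).
\]
Let $R_n$ be the set of triples $(\alpha,\beta,\gamma)$ of quasi-characters of $F^*$ with
\begin{equation}\label{region}
\re\alpha,\ \re\beta,\ \re\gamma>0,\qquad \re\alpha+\re\beta+2(n-1)\re\gamma<1.
\end{equation}
The Selberg integral over $F$ is
\begin{equation}\label{sel}
S_n(\alpha,\beta,\gamma)=\int_{M_n}\wt\alpha\big((-1)^nf(0)\big)\,\wt\beta\big(f(1)\big)\,
\frac{\gamma(\Delta(f))}{|\Delta(f)|^{1/2}}\,\frac{\Gamma_f(\gamma)}{\Gamma(\gamma)^n}\,df .
\end{equation}

\begin{theorem}[Fu--Zhu]\label{thm}
Let $n\ge1$ and $(\alpha,\beta,\gamma)\in R_n$. Then \eqref{sel} converges absolutely, and
\begin{equation}\label{formula}
S_n(\alpha,\beta,\gamma)=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha\gamma^{j})\Gamma(\beta\gamma^{j})\Gamma(\gamma^{j+1})}{\Gamma(\alpha\beta\gamma^{n+j-1})\Gamma(\gamma)}.
\end{equation}
\end{theorem}

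For $n=1$ the ratio $\Gamma(\gamma)/\Gamma(\gamma)$ on either side is read as $1$. For $n\ge2$ every argument of a gamma function above has real part in $(0,1)$.

The statement includes a correction of sign. In the October 2018 arXiv version of \cite{FZ}, to which all our references are made, the definition of $S_n$ has an extra factor $\gamma(-1)^{n(n-1)/2}$. With that definition the right side of \eqref{formula} must be multiplied by the same factor. This matters only when $\gamma(-1)=-1$ and $n\equiv2,3\pmod 4$, and we locate the lost sign at the end of Section \ref{section3}.

Fu and Zhu follow Anderson's method \cite{An, An2}, as does Neretin over $\C$. A quasi-character of the resultant is integrated over $M_n\times M_{n-1}$ in both orders, and the two answers are compared. Each inner integral is a beta integral over a product of extensions of $F$. Its convergence is established first, by a norm estimate and inductions on the degrees and the number of the extensions \cite[Lemmas 2.1 and 2.2]{FZ}. The two values are then computed with conditionally convergent integrals \cite[Propositions 2.4 and 2.5]{FZ}.

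We keep Anderson's double integral, but factor it directly by the substitution
\begin{equation}\label{sub}
f=u\,(x-1)g+v\,xg+w\,x(x-1)h,\qquad u+v+w=1,
\end{equation}
where $f,g,h$ are monic of degrees $n,n-1,n-2$. This step of a Euclidean algorithm turns the double integral into a product of one-variable beta integrals over $F$ itself. Discriminants and field extensions thus disappear from the induction, and the longer of the two evaluations, \cite[Proposition 2.5]{FZ}, is not needed. The factorization also proves absolute convergence. By Fubini's theorem the remaining inner integral then converges almost everywhere, so the convergence theory over extension fields is not needed either. Once that integral is known to converge, its value follows from \eqref{tate}, with absolutely convergent integrals throughout.

Several ingredients come from earlier work. Over the reals, \eqref{sub} is the random three-term recurrence of Forrester and Rains \cite[\S4.2]{FR}, who deduce it from Anderson's integrals. The idea that Selberg-type densities factor in the coefficients of a recurrence also underlies the matrix models of Dumitriu and Edelman \cite{DE} and of Killip and Nenciu \cite{KN}. The identity in Proposition \ref{prop1} below is that of \cite[Proposition 2.4]{FZ}, and its use of Lagrange interpolation goes back to Anderson. We derive it from Lemma \ref{lemma1}, a form of the classical Fourier slice theorem.

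Section \ref{section2} contains this lemma, its consequences, and the Jacobian of \eqref{sub}. Section \ref{section3} proves the theorem and discusses the sign and the case $F=\C$.

\section{Beta Integrals and Resultants}\label{section2}

Let $A=E_1\times\dots\times E_k$ be a product of finite separable extensions of $F$, with $F$ embedded diagonally. Denote by $\Tr$ and $\N$ the trace and norm from $A$ to $F$, and by $d_*y$ the product of the measures on the $E_i$. For a quasi-character $c(y)=\prod c_i(y_i)$ of $A^*$, put $\wt c(y)=c(y)|\N y|^{-1}$ and $\Gamma_A(c)=\prod\Gamma_{E_i}(c_i)$.

\begin{lemma}\label{lemma1}
Suppose $0<\re c_i<1$ for all $i$, and let $\phi$ be a Schwartz function on $F$ with compact support in $F^*$. Then
\begin{equation}\label{slice}
\int_A\wh\phi(\Tr y)\,\wt c(y)\,d_*y=\Gamma_A(c)\,Z,\qquad\text{where } Z=\int_F\phi(t)\,c(t)^{-1}dt,
\end{equation}
provided that the left side converges absolutely.
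\end{lemma}

\begin{proof}
Let $\Phi_i\ge0$ be a Schwartz function on $E_i$ with integral $1$ and support near $0$. Put $\Phi(z)=\prod\Phi_i(z_i)$ and $\wh\Phi(y)=\prod\wh\Phi_i(y_i)$. For $t\in F$, apply \eqref{tate} to each function $z_i\mapsto\Phi_i(z_i-t)$ and multiply the results:
\[
\int_A\psi(t\Tr y)\,\wh\Phi(y)\,\wt c(y)\,d_*y=\Gamma_A(c)\int_A\Phi(z)\,c(t+z)^{-1}d_*z .
\]
Since $\wh\Phi\,\wt c$ is integrable, integration against $\phi(t)\,dt$ gives
\[
\int_A\wh\phi(\Tr y)\,\wh\Phi(y)\,\wt c(y)\,d_*y=\Gamma_A(c)\int_F\phi(t)\int_A\Phi(z)\,c(t+z)^{-1}d_*z\,dt .
\]
Now shrink the support of $\Phi$ to $0$. On the left, $\wh\Phi$ is bounded by $1$ and tends to $1$ pointwise, so dominated convergence applies. On the right, the inner integral tends to $c(t)^{-1}$ uniformly on the support of $\phi$, which is a compact subset of $A^*$.
\end{proof}

In applying the lemma we choose $\phi$ so that $Z\ne0$. A non-negative bump function concentrated near $1$ will do.

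The lemma contains the classical beta integral \cite{GGPS}. If $\re c_1,\re c_2>0$ and $\re c_1+\re c_2<1$, then
\begin{equation}\label{beta}
B(c_1,c_2):=\int_F\wt c_1(u)\,\wt c_2(1-u)\,du=\frac{\Gamma(c_1)\Gamma(c_2)}{\Gamma(c_1c_2)} .
\end{equation}
Indeed, the three inequalities give absolute convergence at $0$, $1$ and $\infty$. For $A=F\times F$, the substitution $y=(tu,t(1-u))$ turns the left side of \eqref{slice} into the absolutely convergent product $B(c_1,c_2)\int_F\wh\phi\,\wt{c_1c_2}\,dt$, which is $B(c_1,c_2)\Gamma(c_1c_2)Z$ by \eqref{tate}.

If $c_1,c_2,c_3$ have positive real parts with sum less than $1$, then putting $v=(1-u)s$ gives, again with absolute convergence,
\begin{equation}\label{dirichlet}
\begin{split}
\int_{F^2}\wt c_1(u)\,\wt c_2(v)\,\wt c_3(1-u-v)\,du\,dv&=B(c_1,c_2c_3)B(c_2,c_3)\\
&=\frac{\Gamma(c_1)\Gamma(c_2)\Gamma(c_3)}{\Gamma(c_1c_2c_3)} .
\end{split}
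\end{equation}

For $f\in M_n$ with roots $\xi_1,\dots,\xi_n$ and any $g\in F[x]$, the resultant is $R(f,g)=\prod_i g(\xi_i)$. Put $\eps_n=(-1)^{n(n-1)/2}$. Directly from the definition,
\begin{equation}\label{res}
R(f,f')=\eps_n\Delta(f),\qquad R(f,g)=R(g,f)\quad\text{for } g\in M_{n-1},
\end{equation}
the second because $n(n-1)$ is even. The first of our two propositions expresses the weight in \eqref{sel} through resultants.

\begin{prop}\label{prop1}
Let $f\in M_n$ with $\Delta(f)\ne0$, and let $0<n\re\gamma<1$. Then
\begin{equation}\label{weight}
\int_{M_{n-1}}\wt\gamma\big(\eps_nR(f,g)\big)\,dg=\frac{\gamma(\Delta(f))}{|\Delta(f)|^{1/2}}\,\frac{\Gamma_f(\gamma)}{\Gamma(\gamma^n)},
\end{equation}
provided that the left side converges absolutely.
\end{prop}

\begin{proof}
Call the integral $J$, and write $\Delta=\Delta(f)$. Take $A=F[x]/(f)$ and $c=\gamma\circ\N$, so that $\Gamma_A(c)=\Gamma_f(\gamma)$ and $c|_{F^*}=\gamma^n$. Represent elements of $A$ by polynomials $y$ of degree less than $n$, and let $dy$ be the product measure in their coefficients. Then $\Tr y=\sum y(\xi_i)$ and $\N y=R(f,y)$.

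The matrix $(\Tr x^{i+j})_{0\le i,j<n}$ of the trace form is a Vandermonde matrix times its transpose, so it has determinant $\Delta$. The Fourier transform with kernel $\psi(\Tr(yz))$ and measure $dy$ therefore multiplies $L^2$-norms by $|\Delta|^{-1/2}$. With measure $d_*y$ it is an isometry. Hence $d_*y=|\Delta|^{1/2}dy$.

By Lagrange interpolation, $\Tr(y/f')=\sum y(\xi_i)/f'(\xi_i)$ is the coefficient of $x^{n-1}$ in $y$. So each element of $A$ with non-zero trace is uniquely of the form $y=tg/f'$ with $t\in F^*$ and $g\in M_{n-1}$. Multiplication by $f'$ has determinant $\N f'=\eps_n\Delta$, and we get
\[
\Tr y=t,\qquad \N y=\frac{t^n\eps_nR(f,g)}{\Delta},\qquad d_*y=|\Delta|^{-1/2}\,|t|^{n-1}dt\,dg .
\]
In these coordinates the left side of \eqref{slice} is the absolutely convergent product
\[
\frac{|\Delta|^{1/2}}{\gamma(\Delta)}\,J\int_F\wh\phi(t)\,\wt{\gamma^n}(t)\,dt=\frac{|\Delta|^{1/2}}{\gamma(\Delta)}\,J\,\Gamma(\gamma^n)\,Z .
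\]
By Lemma \ref{lemma1} it equals $\Gamma_f(\gamma)Z$.
\end{proof}

The second proposition describes the substitution \eqref{sub}.

\begin{prop}\label{prop2}
Let $n\ge2$, and fix $g\in M_{n-1}$ with $g(0)g(1)\neq0$. Every $f\in M_n$ outside an affine hyperplane is uniquely of the form
\[
f=u\,(x-1)g+v\,xg+w\,x(x-1)h
\]
with $u,v\in F$, $w=1-u-v\ne0$ and $h\in M_{n-2}$, and every such triple $(u,v,h)$ occurs. In these coordinates
\begin{equation}\label{coords}
\begin{gathered}
f(0)=-u\,g(0),\qquad f(1)=v\,g(1),\\
R(f,g)=w^{n-1}g(0)g(1)\,R(g,h),\\
df=|g(0)g(1)|\,|w|^{n-2}\,du\,dv\,dh .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Division by $x(x-1)$ gives $f=a(1-x)+bx+x(x-1)q$ with $a=f(0)$, $b=f(1)$ and $q\in M_{n-2}$. This change of coordinates has determinant $\pm1$, so $df=da\,db\,dq$. Evaluation at $0$ and $1$ forces $u=-a/g(0)$ and $v=b/g(1)$. Hence $da\,db=|g(0)g(1)|\,du\,dv$, and $w=0$ is a hyperplane.

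With these $u,v$, the polynomial $f-u(x-1)g-vxg$ vanishes at $0$ and $1$, and its coefficient of $x^n$ is $w$. If $w\ne0$, it equals $w\,x(x-1)h$ for a unique $h\in M_{n-2}$. Conversely, every triple $(u,v,h)$ gives a monic $f$ of degree $n$. For fixed $u,v$, the difference $q-wh$ is a fixed polynomial, so $dq=|w|^{n-2}dh$.

Finally, $f(\eta)=w\,(0-\eta)(1-\eta)\,h(\eta)$ at each root $\eta$ of $g$. Multiplying over the $n-1$ roots and using \eqref{res} gives the formula for $R(f,g)$.
\end{proof}

\section{Proof of Theorem 1.1}\label{section3}

\begin{proof}
For $f\in M_n$ and $g\in M_{n-1}$ put
\[
K_n^{\alpha,\beta}(f,g)=\wt\alpha\big((-1)^nf(0)\big)\,\wt\beta\big(f(1)\big)\,\wt\gamma\big(\eps_nR(f,g)\big),
\]
and let $T_n(\alpha,\beta,\gamma)$ be its integral over $M_n\times M_{n-1}$. We claim that on $R_n$ this integral converges absolutely and
\begin{equation}\label{T}
T_n(\alpha,\beta,\gamma)=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha\gamma^j)\Gamma(\beta\gamma^j)}{\Gamma(\alpha\beta\gamma^{n+j-1})}\ \prod_{j=1}^{n-1}\Gamma(\gamma^j).
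\end{equation}
For $n=1$, writing $f=x-u$ shows that $T_1=S_1=B(\alpha,\beta)$. So \eqref{beta} gives both the claim and the theorem in this case.

Let $n\ge2$. For almost every $g$ we can use the coordinates of Proposition \ref{prop2}. Since $\eps_n=(-1)^{n-1}\eps_{n-1}$, they satisfy
\begin{align*}
(-1)^nf(0)&=u\cdot(-1)^{n-1}g(0),\\
f(1)&=v\cdot g(1),\\
\eps_nR(f,g)&=w^{n-1}\cdot(-1)^{n-1}g(0)\cdot g(1)\cdot\eps_{n-1}R(g,h).
\end{align*}
Together with the Jacobian in \eqref{coords}, this separates the variables:
\begin{equation}\label{factor}
K_n^{\alpha,\beta}(f,g)\,df\,dg=
\Big(\wt\alpha(u)\,\wt\beta(v)\,\wt{\gamma^{n-1}}(w)\,du\,dv\Big)
\Big(K_{n-1}^{\alpha\gamma,\beta\gamma}(g,h)\,dg\,dh\Big).
\end{equation}
The first factor is absolutely integrable by \eqref{dirichlet}. The second is absolutely integrable by induction, because $(\alpha\gamma,\beta\gamma,\gamma)\in R_{n-1}$. Hence $T_n$ converges absolutely, and
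\[
T_n(\alpha,\beta,\gamma)=\frac{\Gamma(\alpha)\Gamma(\beta)\Gamma(\gamma^{n-1})}{\Gamma(\alpha\beta\gamma^{n-1})}\,T_{n-1}(\alpha\gamma,\beta\gamma,\gamma).
\]
This proves the claim.

By Fubini's theorem, $\int_{M_{n-1}}K_n^{\alpha,\beta}(f,g)\,dg$ converges absolutely for almost every $f$, and is an integrable function of $f$. We have $0<n\re\gamma\le2(n-1)\re\gamma<1$, and $f(0)f(1)\Delta(f)\ne0$ almost everywhere. So by Proposition \ref{prop1} this function is almost everywhere equal to $\Gamma(\gamma)^n/\Gamma(\gamma^n)$ times the integrand of \eqref{sel}. Therefore $S_n$ converges absolutely, and
\[
S_n(\alpha,\beta,\gamma)=\frac{\Gamma(\gamma^n)}{\Gamma(\gamma)^n}\,T_n(\alpha,\beta,\gamma).
\]
Inserting \eqref{T} gives \eqref{formula}.
\end{proof}

We now return to the sign. Write $S_n'=\gamma(\eps_n)S_n$ for the integral as normalized in \cite{FZ}. The prefactor in the definition of $S'_{n-1}(\alpha\gamma,\beta\gamma,\gamma)$ contains $(\alpha\gamma)(-1)^{n-1}$, but the last line of \cite[(3.3)]{FZ} accounts only for $\alpha(-1)^{n-1}$. Restoring the factor $\gamma(-1)^{n-1}$ at each step of the recursion there produces $\gamma(\eps_n)$ in total, in agreement with Theorem \ref{thm}.

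Finally, take $F=\C$. Then $\Gamma_f(\gamma)=\Gamma(\gamma)^n$. The map from roots to coefficients has degree $n!$, and under it $df=|\Delta(f)|^{1/2}dz_1\cdots dz_n$. So on $R_n$ the theorem reads
\begin{multline}\label{complex}
\int_{\C^n}\prod_{i=1}^n\wt\alpha(z_i)\,\wt\beta(1-z_i)\prod_{i<j}\gamma(z_i-z_j)^2\,dz_1\cdots dz_n\\
=n!\prod_{j=0}^{n-1}\frac{\Gamma(\alpha\gamma^{j})\Gamma(\beta\gamma^{j})\Gamma(\gamma^{j+1})}{\Gamma(\alpha\beta\gamma^{n+j-1})\Gamma(\gamma)} .
\end{multline}
For unramified quasi-characters this is the formula of \cite{DF, Ao}. Replacing $\prod_{i<j}\gamma(z_i-z_j)^2$ by $\prod_{i\ne j}\gamma(z_i-z_j)$ multiplies the value by $\gamma(\eps_n)$. In that form, sign included, it is the case $m=n$ of \cite[Theorem 1.2]{Ne}. (The corollary printed after that theorem keeps the sign when it passes to the product over $i<j$, where the sign should cancel.)

\begin{thebibliography}{GGPS}

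\bibitem[An1]{An} G. W. Anderson, \emph{The evaluation of Selberg sums}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 469--472.

\bibitem[An2]{An2} G. W. Anderson, \emph{A short proof of Selberg's generalized beta formula}, Forum Math. \textbf{3} (1991), 415--417.

\bibitem[Ao]{Ao} K. Aomoto, \emph{On the complex Selberg integral}, Quart. J. Math. Oxford Ser. (2) \textbf{38} (1987), 385--399.

\bibitem[DF]{DF} V. S. Dotsenko and V. A. Fateev, \emph{Four-point correlation functions and the operator algebra in 2D conformal invariant theories with central charge $c\le1$}, Nuclear Phys. B \textbf{251} (1985), 691--734.

\bibitem[DE]{DE} I. Dumitriu and A. Edelman, \emph{Matrix models for beta ensembles}, J. Math. Phys. \textbf{43} (2002), 5830--5847.

\bibitem[E1]{E1} R. J. Evans, \emph{Identities for products of Gauss sums over finite fields}, Enseign. Math. (2) \textbf{27} (1981), 197--209.

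\bibitem[E2]{E2} R. J. Evans, \emph{The evaluation of Selberg character sums}, Enseign. Math. (2) \textbf{37} (1991), 235--248.

\bibitem[FR]{FR} P. J. Forrester and E. M. Rains, \emph{Interpretations of some parameter dependent generalizations of classical matrix ensembles}, Probab. Theory Related Fields \textbf{131} (2005), 1--61; arXiv:math-ph/0211042.

\bibitem[FW]{FW} P. J. Forrester and S. O. Warnaar, \emph{The importance of the Selberg integral}, Bull. Amer. Math. Soc. \textbf{45} (2008), 489--534.

\bibitem[FZ]{FZ} Z. Fu and Y. Zhu, \emph{Selberg integral over local fields}, Forum Math. \textbf{31} (2019), 1085--1095; arXiv:1810.01694.

\bibitem[GGPS]{GGPS} I. M. Gelfand, M. I. Graev and I. I. Piatetski-Shapiro, \emph{Representation Theory and Automorphic Functions}, Saunders, 1969.

\bibitem[KN]{KN} R. Killip and I. Nenciu, \emph{Matrix models for circular ensembles}, Int. Math. Res. Not. (2004), no. 50, 2665--2701; arXiv:math/0410034.

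\bibitem[Ne]{Ne} Yu. A. Neretin, \emph{On the Dotsenko--Fateev complex twin of the Selberg integral and its extensions}, arXiv:2212.09112.

\bibitem[RV]{RV} D. Ramakrishnan and R. J. Valenza, \emph{Fourier Analysis on Number Fields}, Graduate Texts in Mathematics 186, Springer, 1999.

\bibitem[Sel]{Sel} A. Selberg, \emph{Bemerkninger om et multipelt integral}, Norsk Mat. Tidsskr. \textbf{26} (1944), 71--78.

\bibitem[T]{T} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967, 305--347.

\end{thebibliography}

\end{document}
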